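\documentclass[10pt, letterpaper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}
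\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

\title[Reflections and orientability of $\Spin(7)$-instanton moduli]{Complex reflections and orientability of the moduli space of $\Spin(7)$-instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 MSC. Primary: 53C07. Secondary: 58D27, 57T10.}
\keywords{$\Spin(7)$-instanton, moduli space, orientation, complex reflection}

\begin{abstract}
Let $M$ be a closed $8$-manifold with a $\Spin(7)$-structure, integrable or not. Mu\~noz and Shahbazi proved that the moduli spaces of irreducible $\Spin(7)$-instantons on $M$ with gauge group $\SU(r)$ are orientable when $\Hom(H^3(M,\ZZ),\ZZ_2)=0$. We give a short proof, which needs only that $H^3(M,\ZZ)$ is finite. It rests on the cohomology ring of $\SU(N)$ and one explicit homotopy, and uses neither exceptional groups nor bordism.
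\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Donaldson and Thomas \cite{DT} proposed to carry the methods of four-dimensional gauge theory over to manifolds of higher dimension with special geometric structures. In dimension eight the objects to be counted are $\Spin(7)$-instantons, and counting them with signs requires an orientation of their moduli space.

Let $M$ be a closed connected $8$-manifold with a $\Spin(7)$-structure, given by a $4$-form $\Omega$ which need not be closed. The form $\Omega$ determines an orientation, a metric and a splitting $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{21}$. A connection $A$ on a principal $\SU(r)$-bundle $P\to M$ is a \emph{$\Spin(7)$-instanton} if the component $\pi_7(F_A)$ of its curvature in $\Lambda^2_7$ vanishes. In \cite{MS1}, Mu\~noz and Shahbazi introduced perturbations $\varpi$ of this equation for which the moduli space $\cM^*_\varpi$ of irreducible solutions is regular, and hence a smooth manifold. We recall what is needed about them in Section \ref{sec:class}. Our purpose is to give an elementary proof of the following result.

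\begin{thm} \label{thm:main}
Let $P\to M$ be a principal $\SU(r)$-bundle, $r\geq 2$, and let $\varpi$ be an admissible perturbation for which $\cM^*_\varpi$ is regular. If $H^3(M,\ZZ)$ is finite, and in particular if $\Hom(H^3(M,\ZZ),\ZZ_2)=0$, then $\cM^*_\varpi$ is orientable.
\end{thm}

Under the hypothesis $\Hom(H^3(M,\ZZ),\ZZ_2)=0$, this is the main theorem of Mu\~noz and Shahbazi \cite[Theorem 1.1]{MS2}.

To prove Theorem \ref{thm:main}, we have to show that every gauge transformation preserves the orientation of a determinant line bundle. An automorphism which is complex linear always does so, and we reduce to this case. Adding a complementary bundle turns a gauge transformation into a map $g\colon M\to\SU(N)$. The complex reflections define a map from the suspension of $\CP^{N-1}$ to $\SU(N)$, which accounts for all the cohomology of $\SU(N)$ up to degree $8$ except for the product $x_3x_5$ of the first two generators. If $H^3(M,\ZZ)$ is finite then $g^*(x_3x_5)=0$, so $g$ factors through the suspension up to homotopy (Proposition \ref{prop:lift}). On the suspension, a $2\times 2$ block matrix deforms the adjoint representation, plus a trivial summand, to a complex linear map (Proposition \ref{prop:complex}).

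Let us compare this with earlier work. Cao and Leung \cite[Theorem 2.1]{CL} obtained orientability when the odd homology of $M$ vanishes, by showing that the configuration space is simply connected for large rank. The proof in \cite{MS2} computes the fundamental group of the configuration space for the group $\E_8$. It relies on the Bott--Samelson theorem on the homotopy groups of $\E_8$ and on the decomposition of $\mathfrak{e}_8$ under $\SU(9)/\ZZ_3$, and then passes from $\SU(9)/\ZZ_3$ to $\SU(9)$, to lower ranks and to higher ranks. The argument below treats all ranks at once, and does not compute the topology of any configuration space.

Cao, Gross and Joyce \cite{CGJ} stated orientability with no hypothesis on $M$, but their erratum withdraws this claim. Joyce and Upmeier \cite{JU} showed that the determinant line bundle can be non-orientable for $M=\SU(3)$. They proved orientability under the condition
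\begin{equation} \label{eqn:JU}
\la \bar\alpha\cup\Sq^2\bar\alpha,[M]\ra=0 \quad \text{for all } \alpha\in H^3(M,\ZZ),
\end{equation}
where the bar denotes reduction modulo $2$. Their proof uses the bordism invariance of orientations and computations of spin bordism groups of classifying spaces. Karpov \cite{Ka} has extended it to non-compact Calabi--Yau fourfolds. In Section \ref{sec:JU}, which is not needed for Theorem \ref{thm:main}, we show that our method also gives orientability for $\SU(r)$ under \eqref{eqn:JU}. The canonical orientations and the other gauge groups of \cite{JU} are not treated here.

Several of the ingredients are classical. Stabilizing the bundle and discarding complex summands is Donaldson's method \cite{D1,D2,DK}, and the reduction to a trivial bundle also appears in \cite{JTU,CGJ}. The map from the suspension of $\CP^{N-1}$ is the one behind Yokota's cell decomposition of $\SU(N)$ \cite{Yo}. The homotopy in Proposition \ref{prop:complex} is an instance of the usual rotation between two embeddings of a vector space. What we have not found in the literature is the use of these last two to decide orientability.

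\section{The orientation class} \label{sec:class}

This section contains standard material, compare \cite[\S 5.4]{DK} and \cite[\S 2]{JTU}. Put $F_0=\Lambda^1$ and $F_1=\Lambda^0\oplus\Lambda^2_7$. The operator
$$
D=d^*\oplus\pi_7 d\colon \Gamma(F_0)\to\Gamma(F_1)
$$
is elliptic \cite{RC}. For a Euclidean vector bundle $V\to M$, let $\cD(V)$ be the affine space of real first order operators $\Gamma(F_0\otimes V)\to\Gamma(F_1\otimes V)$ whose symbol is that of $D$ tensored with $\Id_V$. These operators are Fredholm on Sobolev completions, so the lines
$$
\Det(T)=\det(\ker T)\otimes\det(\coker T)^*
$$
form a real line bundle over $\cD(V)$. As the base is contractible, this bundle has exactly two orientations. An orthogonal automorphism $\phi$ of $V$ acts on $\cD(V)$ by $T\mapsto\phi T\phi^{-1}$. It carries kernels to kernels and cokernels to cokernels, so the action lifts to $\Det$.

\begin{definition}
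The \emph{orientation class} $W(\phi)\in\ZZ_2$ is $0$ if $\phi$ preserves the two orientations of $\Det\to\cD(V)$, and $1$ if it exchanges them.
\end{definition}

By continuity, $W$ is constant along smooth paths of automorphisms. Continuous automorphisms and homotopies can be smoothed, so $W(\phi)$ is defined for continuous $\phi$ and \emph{depends only on the homotopy class of $\phi$}. Clearly $W(\Id)=0$.

\begin{lemma} \label{lem:W}
The orientation class has the following properties.
\begin{enumerate}
\item $W(\phi\oplus\phi')=W(\phi)+W(\phi')$.
\item If $V$ underlies a Hermitian bundle and $\phi$ is unitary, then $W(\phi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take the automorphisms to be smooth, and still unitary in (2). Choose $T\in\cD(V)$, and glue the two ends of the segment from $T$ to $\phi T\phi^{-1}$ by means of $\phi$. This gives a family of real Fredholm operators over $S^1$. Its index bundle $\Ind\in KO(S^1)$ has determinant $\Det$, so $W(\phi)=\la w_1(\Ind),[S^1]\ra$. For (1), choose an operator of the form $T\oplus T'$, so that the index bundles add. For (2), choose $T$ complex linear, by coupling $D$ to a unitary connection. Then the whole family is complex linear, so $\Ind$ is a difference of complex bundles and $w_1(\Ind)=0$.
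\end{proof}

Now let $P\to M$ be a principal $\SU(r)$-bundle. Write $\cA$ for its affine space of connections and $\cG$ for its gauge group, both with the usual Sobolev completions. Let $\cB^*$ be the quotient by $\cG$ of the set of irreducible connections. Each $u\in\cG$ induces an orthogonal automorphism $\Ad u$ of the adjoint bundle $\ad(P)$.

We use the setting of \cite[Section 4]{MS2}. The perturbed equations are $\cG$-equivariant maps $\cE_\varpi\colon\cA\to\Omega^2_7(\ad(P))$, depending smoothly on a parameter $\varpi$ in a Banach space, with $\cE_{\varpi_0}(A)=\pi_7(F_A)$. For $\varpi$ in a ball $B$ around $\varpi_0$, the linearizations
$$
Q_{A,\varpi}=d_A^*\oplus (d\cE_\varpi)_A\colon\Omega^1(\ad(P))\to\Omega^0(\ad(P))\oplus\Omega^2_7(\ad(P))
$$
form a continuous $\cG$-equivariant family of Fredholm operators. We call these $\varpi$ \emph{admissible}. The moduli space $\cM^*_\varpi\subset\cB^*$ consists of the classes of irreducible zeros of $\cE_\varpi$. It is \emph{regular} if $Q_{A,\varpi}$ is onto at each of them. In that case it is a manifold with tangent spaces $\ker Q_{A,\varpi}$.

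\begin{prop} \label{prop:criterion}
Suppose that $W(\Ad u)=0$ for every smooth $u\in\cG$, and let $\varpi$ be admissible. Then $\Det(Q_{A,\varpi})$ descends to a trivial line bundle on $\cB^*$. If $\cM^*_\varpi$ is regular, it is orientable.
\end{prop}

\begin{proof}
Orient $\Det(Q)$ over the contractible space $\cA\times B$. Each $u\in\cG$ either preserves this orientation everywhere or reverses it everywhere, and which of these happens is locally constant in $u$. So we may take $u$ smooth, and test at a point $(A,\varpi_0)$ with $A$ smooth. There $Q_{A,\varpi_0}=d_A^*\oplus\pi_7d_A$ lies in $\cD(\ad(P))$, and $u$ acts through $\Ad u$. Hence the orientation is $\cG$-invariant, and it descends to $\cB^*$. Over a regular moduli space, $\Det(Q_{A,\varpi})=\det T_{[A]}\cM^*_\varpi$.
\end{proof}

\section{The group $\SU(N)$} \label{sec:SU}

Fix $N\geq 4$, and let $e_1,\ldots,e_N$ be the standard basis of $\CC^N$. Recall that
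\begin{equation} \label{eqn:cohomology}
H^*(\SU(N),\ZZ)=\Lambda(x_3,x_5,\ldots,x_{2N-1}).
\end{equation}
Here $x_{2k-1}$ restricts on $\SU(k)$ to the pull-back of a generator of $H^{2k-1}(S^{2k-1},\ZZ)$ under $a\mapsto ae_k$; see \cite[Corollary 4D.3]{Ha} and its proof. In particular, $H^8(\SU(N),\ZZ)$ is generated by $x_3x_5$.

Let $\Sigma$ be the suspension of $\CP^{N-1}$, obtained from $[0,2\pi]\times\CP^{N-1}$ by collapsing each end to a point. For a line $L\subset\CC^N$, let $p_L$ be the orthogonal projection onto $L$. The complex reflection
$$
R(\theta,L)=\exp(i\theta p_L)
$$
multiplies $L$ by $e^{i\theta}$ and fixes $L^\perp$. With $L_0=\CC e_1$, we define
$$
\rho\colon\Sigma\to\SU(N),\qquad \rho(\theta,L)=R(\theta,L)\,R(\theta,L_0)^{-1}.
$$
The following fact is well known \cite{Yo}, and we include its proof.

\begin{lemma} \label{lem:rho}
The map $\rho^*\colon H^j(\SU(N),\ZZ)\to H^j(\Sigma,\ZZ)$ is an isomorphism for $j\leq 7$.
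\end{lemma}

\begin{proof}
The reduced cohomology of $\Sigma$ is $\ZZ$ in degrees $3,5,\ldots,2N-1$, and zero otherwise. By \eqref{eqn:cohomology}, it is enough to see that $\rho^*x_{2k-1}$ is a generator for $2\leq k\leq N$. Let $\Sigma_k\subset\Sigma$ be the suspension of $\CP^{k-1}$. Then $\rho(\Sigma_k)\subset\SU(k)$, and the composite map $\Sigma_k\to S^{2k-1}$ is
$$
(\theta,L)\mapsto e_k+(e^{i\theta}-1)\,p_Le_k.
$$
It sends $\Sigma_{k-1}$ to $e_k$, and no other point to $e_k$. A unit vector $v\neq e_k$ has exactly one preimage. Indeed, $L$ must be $\CC(v-e_k)$, and then $p_Lv$ and $p_Le_k$ are distinct vectors of equal length in $L$, which determines $\theta\in(0,2\pi)$. So the induced map $\Sigma_k/\Sigma_{k-1}\to S^{2k-1}$ is a homeomorphism, and the claim follows.
\end{proof}

\begin{prop} \label{prop:lift}
If $g\colon M\to\SU(N)$ satisfies $g^*(x_3x_5)=0$, then $g$ is homotopic to $\rho\circ f$ for some $f\colon M\to\Sigma$.
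\end{prop}

\begin{proof}
Regard $\rho$ as an inclusion, using the mapping cylinder. Both spaces have free, finitely generated homology, and $H_8(\Sigma)=0$. So Lemma \ref{lem:rho} gives
\begin{equation} \label{eqn:relative}
H_j(\SU(N),\Sigma)=0 \ \text{ for } j\leq 7,\qquad H_8(\SU(N),\Sigma)\cong H_8(\SU(N))\cong\ZZ.
\end{equation}
Both spaces are simply connected. By the relative Hurewicz theorem, the homotopy fibre of $\rho$ is $6$-connected with $\pi_7\cong\ZZ$. As $\dim M=8$, the only obstruction to lifting $g$ through $\rho$ is the primary one, which lies in $H^8(M,\ZZ)$. By naturality it is $g^*o$, where $o\in H^8(\SU(N),\ZZ)$ is the primary obstruction to lifting the identity map (see \cite[Chapter VI]{Wh}). Since $o$ is a multiple of $x_3x_5$, we have $g^*o=0$.
\end{proof}

Give $\fru=\fru(N)$ its standard invariant inner product. We view $\fru\oplus\fru$ as the Hermitian space $\fru\otimes\CC$, with complex structure $I(X,Y)=(-Y,X)$.

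\begin{prop} \label{prop:complex}
The map $(\Ad\rho)\oplus\Id\colon\Sigma\to\SO(\fru\oplus\fru)$ is homotopic to a map with values in the unitary group $\U(\fru\otimes\CC)$.
\end{prop}

\begin{proof}
For a line $L$, let $J=J(L)=\ad(ip_L)\colon\fru\to\fru$, so that $\Ad R(\theta,L)=\exp(\theta J)$. The operator $J$ is skew-symmetric. With respect to $\CC^N=L\oplus L^\perp$, it kills the diagonal blocks of a matrix and multiplies the other two by $\pm i$. So its eigenvalues lie in $\{0,\pm i\}$. For $t\in[0,\pi/4]$, put $c=\cos t$, $s=\sin t$ and
$$
J_t(L)=\begin{pmatrix} c^2J & -cs\,J^2\\ cs\,J^2 & s^2J\end{pmatrix}\colon\fru\oplus\fru\to\fru\oplus\fru .
$$
This operator is also skew-symmetric. Replacing $J$ by one of its eigenvalues $\lambda$ gives a $2\times2$ matrix with trace $\lambda$ and determinant $c^2s^2(\lambda^2+\lambda^4)=0$. Hence the eigenvalues of $J_t$ also lie in $\{0,\pm i\}$, and $\exp(2\pi J_t)=\Id$. Therefore
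$$
\Phi_t(\theta,L)=\exp\big(\theta J_t(L)\big)\,\exp\big(-\theta J_t(L_0)\big)
$$
is a well-defined homotopy of maps $\Sigma\to\SO(\fru\oplus\fru)$. At $t=0$ we have $J_0=J\oplus0$, so $\Phi_0=(\Ad\rho)\oplus\Id$. At $t=\pi/4$ the operator
$$
J_{\pi/4}=\frac12\begin{pmatrix} J&-J^2\\ J^2&J\end{pmatrix}
$$
commutes with $I$, so $\Phi_{\pi/4}$ is unitary.
\end{proof}

\section{Orientability of the moduli space for $\G=\SU(r)$} \label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:criterion}, we have to show that $W(\Ad u)=0$ for every smooth $u\in\cG$. Let $E$ be the Hermitian bundle of rank $r$ associated to $P$, and view $u$ as a unitary automorphism of $E$ of determinant one. Choose a Hermitian bundle $E'$ and a unitary trivialization $E\oplus E'\cong M\times\CC^N$, with $N\geq4$. Then $u\oplus\Id$ becomes a map $g\colon M\to\SU(N)$.

The bundle of skew-Hermitian endomorphisms of $E\oplus E'$ splits orthogonally as
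$$
M\times\fru=\ad(P)\oplus i\RR\,\Id_E\oplus\fru(E')\oplus\Hom_\CC(E',E).
$$
The automorphism $\Ad g$ acts as $\Ad u$ on the first summand and trivially on the next two. On the last one it acts by the unitary map $h\mapsto u\circ h$. By Lemma \ref{lem:W},
\begin{equation} \label{eqn:stable}
W(\Ad u)=W(\Ad g)=W\big((\Ad g)\oplus\Id\big),
\end{equation}
where the last automorphism acts on $M\times(\fru\oplus\fru)$.

Since $H^3(M,\ZZ)$ is finite, the class $g^*x_3\cup g^*x_5$ is torsion. It lies in $H^8(M,\ZZ)\cong\ZZ$, so it vanishes. By Proposition \ref{prop:lift}, $g$ is homotopic to some $\rho\circ f$. By Proposition \ref{prop:complex}, $(\Ad g)\oplus\Id$ is then homotopic to a unitary automorphism of $M\times(\fru\otimes\CC)$. So \eqref{eqn:stable} is zero by Lemma \ref{lem:W}(2).
\end{proof}

\begin{remark}
By Proposition \ref{prop:criterion}, the determinant line bundle is trivial over all of $\cB^*$. Thus non-regular moduli spaces are also orientable, in the sense of \cite[Section 4]{MS2}. Note also that the proof that $W(\Ad u)=0$ uses no spin structure. It applies to any real first order elliptic operator $D$ on a closed oriented $8$-manifold with $H^3(M,\ZZ)$ finite.
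\end{remark}

\section{The condition of Joyce and Upmeier} \label{sec:JU}

With one more classical fact, namely Bott's computation $\pi_8(\SO/\U)\cong\ZZ_2$ \cite{Bo}, the same argument gives the $\SU(r)$ case of the orientability theorem of \cite{JU}.

\begin{thm}[{Joyce--Upmeier \cite[Theorem 12.6(b)]{JU}}]
The conclusion of Theorem \ref{thm:main} also holds if the hypothesis on $H^3(M,\ZZ)$ is replaced by \eqref{eqn:JU}.
\end{thm}

\begin{proof}
Take $g\colon M\to\SU(N)$ as in Section \ref{sec:proof}. By \eqref{eqn:stable} and Lemma \ref{lem:W}(2), it is enough to deform $(\Ad g)\oplus\Id\colon M\to\SO(2n)$ into $\U(n)$, where $n=N^2$. Let $Y=\SO(2n)/\U(n)$, and let $q\colon\SU(N)\to Y$ send $a$ to the coset of $(\Ad a)\oplus\Id$. By the homotopy lifting property, it suffices to show that $q\circ g$ is null-homotopic.

The operation $\Sq^2$ maps $H^2(\CP^{N-1},\ZZ_2)$ onto $H^4(\CP^{N-1},\ZZ_2)$, and it commutes with suspension. So Lemma \ref{lem:rho} gives $\bar x_5=\Sq^2\bar x_3$. Applying \eqref{eqn:JU} to $\alpha=g^*x_3$, we find that the integer $m=\la g^*(x_3x_5),[M]\ra$ is even.

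By Proposition \ref{prop:complex}, $q\circ\rho$ is null-homotopic, so $q$ extends to a map $\hat q\colon C\to Y$ on the mapping cone $C$ of $\rho$. By \eqref{eqn:relative}, $C$ is $7$-connected and $\pi_8(C)\cong H_8(C)\cong H_8(\SU(N))\cong\ZZ$. The Hopf--Whitney theorem \cite[Chapter V]{Wh} says that maps from the $8$-dimensional complex $M$ to the $7$-connected space $C$ are classified by $H^8(M,\pi_8(C))\cong\ZZ$. Hence the composite of $g$ with $\SU(N)\subset C$ is homotopic to $\gamma\circ\kappa$, where $\kappa\colon M\to S^8$ has degree one and $\gamma\in\pi_8(C)$ is $m$ times a generator. As $n\geq16$, the group $\pi_8(Y)$ is in the stable range, and so it is $\ZZ_2$. Since $m$ is even, $\hat q\circ\gamma$ is null-homotopic, and so is $q\circ g$.
\end{proof}

\end{document}
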